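\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
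\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\colim}{colim}

\title{Totalization and mirror symmetry\\ for Fukaya--Seidel complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated hyperplane sections of a smooth affine variety give rise to a complex of stable $\infty$-categories, its Fukaya--Seidel complex. We show that this complex is the totalization of a spherical Beck--Chevalley cube of partially wrapped Fukaya categories. For the Hori--Vafa mirror of a smooth projective toric variety, we identify the cube with the one formed by the derived categories of the toric strata. This proves the mirror conjecture of Christ, Dyckerhoff and Walde for $\PP^n$ in all dimensions, together with its extension to every smooth toric Fano variety.
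\end{abstract}

\tableofcontents

\section{Introduction}

Picard--Lefschetz theory studies a smooth affine variety $X\subset\CC^m$ of dimension $n$ through a flag of generic hyperplane sections $X=X_0\supset X_1\supset\dots\supset X_n$. Each $X_{k+1}$ is a fiber of a Lefschetz fibration on $X_k$, which has a Fukaya--Seidel category $\FS_k$ \cite{Se08}. Christ, Dyckerhoff and Walde \cite{CDW} assembled these categories into the \emph{Fukaya--Seidel complex}, whose differentials restrict a thimble to its vanishing cycle. We work with the complex of left adjoints
\[
\FS_\bullet(X)\colon\quad \FS_n\longrightarrow\FS_{n-1}\longrightarrow\dots\longrightarrow\FS_0 .
\]

Two predictions about this complex are made in \cite[\S 7.3]{CDW}. It should be the mirror of a complex built from a normal crossings divisor, and it should be the totalization of a cube of Fukaya categories attached to a multi-potential. We prove the first for toric varieties and the second for all smooth affine varieties.

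Throughout, Fukaya--Seidel categories are understood as partially wrapped Fukaya categories stopped at a fiber, as in \cite{GPS2,GPS3}. Restriction to the fiber is the right adjoint of the Orlov functor, as in \cite{Sy19}. Coefficients are in $\CC$.

\subsection{Mirror symmetry for categorical complexes}

Let $Z$ be a smooth projective toric variety of dimension $n$, with toric divisors $D_1,\dots,D_m$ and primitive ray generators $v_1,\dots,v_m$. The strata $D_I=\bigcap_{i\in I}D_i$ and the pushforward functors between them form a cube $\IndCoh(D_*)$. Its coproduct totalization is the \emph{categorical intersection complex} of \cite[\S 7.1]{CDW}. The term of degree $k$ is a lax gluing of the strata of codimension $k$. On the other side of the mirror, choose an ample divisor $\sum\nu_iD_i$ and put
\begin{equation}\label{eq:Xt}
X_t=\{(t^{\nu_1}z^{v_1},\dots,t^{\nu_m}z^{v_m})\mid z\in(\CC^*)^n\}\subset\CC^m,\qquad t>0 .
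\end{equation}
The sum of the coordinates is the Hori--Vafa potential. For small $t$, the hyperplane sections of $X_t$ inside the unit ball define a complex $\FS_\bullet(X_t)$; see \S\ref{sub:FS}.

\begin{thm}\label{thm:mirror}
For every smooth projective toric variety $Z$ and all sufficiently small $t$, there is an equivalence of categorical complexes
\[
\Ind\FS_\bullet(X_t)\simeq\tot^{\amalg}\IndCoh(D_*).
\]
If $Z$ is Fano and all $\nu_i=1$, then $\FS_\bullet(X_t)$ is the Fukaya--Seidel complex of the whole affine variety $\{(z^{v_1},\dots,z^{v_m})\}$ with respect to generic linear functions.
\end{thm}

For $Z=\PP^n$ this affine variety is $\{x_0\cdots x_n=1\}\subset\CC^{n+1}$. Passing to right adjoints gives the conjecture stated in \cite[\S 7.3]{CDW}. The Fano case of the theorem is the generalization proposed there. As consequences, these Fukaya--Seidel complexes carry the Calabi--Yau structures expected in \cite{CDW}, and the intersection complex does not depend on the ordering of the $D_i$ (Corollary \ref{cor:final}).

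\subsection{Fukaya cubes and their totalization}

The torus action plays no role in the main step of the proof. We call a family of submanifolds $X_t\subset\CC^m$ a \emph{coordinate degeneration} if, as $t\to0$, its tangent spaces become complex and its conormal vectors $(x,\xi)$ approach the set $\{x_i\xi_i=0\text{ for all }i\}$. The coordinates then behave like $m$ independent potentials. They define a \emph{Fukaya cube} $\A_*$. Its vertex $\A_I$ is the partially wrapped Fukaya category of a fiber of $(x_i)_{i\in I}$, with one stop for each remaining coordinate.

\begin{thm}\label{thm:tot}
The Fukaya cube $\A_*$ of a holomorphic coordinate degeneration is a Beck--Chevalley cube of spherical functors, and for small $t$ there is an equivalence
\[
\FS_\bullet(X_t)\simeq\tot^{\amalg}(\A_*).
\]
Every smooth affine variety $X\subset\CC^m$ becomes a coordinate degeneration after suitably rescaling the coordinates, and this degeneration has Fukaya--Seidel complex $\FS_\bullet(X)$.
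\end{thm}

In the language of \cite[\S 5.4]{CDW}, the Fukaya--Seidel complex of any smooth affine variety is the totalization of a perverse schober on $\CC^m$.

The proofs pass through a cosheaf of categories $\E$ on $\RR^m$, obtained by giving each coordinate \emph{two} stops.
\begin{itemize}
\item Sections of such a cosheaf along a flag of affine subspaces defined by a Vandermonde matrix compute the totalization of a cube (\S\ref{sec:alg}).
\item The complex hyperplane sections can be deformed, all at once, to Liouville sectors lying over this real flag. They are then computed by descent (\S\ref{sec:geo}).
\item In the toric case $\E$ is a diagram of full subcategories of the derived category of the square root stack of $Z$ (\S\ref{sec:mirror}). Such a diagram is determined by objects, so no higher coherences need to be compared across the mirror.
\end{itemize}

\subsection{Relations to previous work}

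For $\PP^2$, the terms of the two complexes are matched in \cite{CDW}, and the comparison of the differentials is left open. In degree $0$, Theorem \ref{thm:mirror} is toric homological mirror symmetry \cite{Ab09,FLTZ,Ku20,GPS3}, which we use as an input. Gammage and Shende \cite{GS22}, see also \cite{Zh20}, identified the Orlov functor of the first hyperplane section with pushforward from the toric boundary. Compatibilities with individual strata are studied in \cite{GS22,HH22,Hl26}. Wrapped categories of complete intersections in tori are treated in \cite{MSZ}, and those of hyperplane complements and symmetric products in \cite{LP20,DJL,LLLM}. To our knowledge, the equivalence of complexes was not known for any $n\geq2$.

Mirror symmetry for cubes was conjectured by Lee \cite{Le24}. Our Fukaya cube is defined directly by means of sectors, and we do not compare it with the theory of multi-potentials by Auroux, Ganatra, Hanlon and Jeffs announced in \cite{CDW}. Describing perverse data on $\CC^m$ by diagrams on $\RR^m$, and spherical functors by pairs of subcategories, goes back to Kapranov and Schechtman \cite{KS16,KS14}. Doubling a stop to obtain a fully faithful functor is a device from \cite{Sy19,GPS2}. The periodic decompositions of root stacks appear in \cite{BD24}, and Gr\"obner degenerations of conormal varieties in \cite{BB26}.

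\section{Basic concepts}

\subsection{Cylinders and totalization}\label{sub:cyl}

Let $\Cat$ be the $\infty$-category of small idempotent complete $\CC$-linear stable $\infty$-categories. The functor $\Ind$ to presentable stable $\infty$-categories preserves colimits and commutes with the constructions below. We write $\B/\A$ for the cofiber of a functor $\A\to\B$. It is the localization of $\B$ at the thick subcategory generated by the image. A complex is a sequence of functors with $d^2\simeq0$, and an equivalence of complexes is a sequence of equivalences commuting with $d$ \cite[\S 2.2]{CDW}.

The \emph{cylinder} of $F\colon\A\to\B$ is the lax sum $\Cyl(F)=\Fun(\Delta^1,\A)\amalg_\A\B$. It is universal among categories with functors $g$ from $\A$ and $j$ from $\B$ and a transformation $\eta\colon g\Rightarrow jF$. Let $h$ be the cofiber of $\eta$. The model in \cite[\S 2.4]{CDW} shows that $g,h,j$ are fully faithful, that $j\B$ is admissible, and that
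\[
g\A=(j\B)^\perp,\qquad h\A={}^\perp(j\B).
\]
Define $q,q'\colon\Cyl(F)\to\B$ by sending $(g,j,\eta)$ to $(F,\mathrm{id},\mathrm{id})$ and to $(0,\mathrm{id},0)$, respectively. Then $q$ is the quotient by $h\A$, $q'$ is the quotient by $g\A$, and $qg\simeq F\simeq q'h$. The functors $h$ and $q$ have right adjoints which are natural in $F$.

For a chain map $F\colon\A_\bullet\to\B_\bullet$, the complex $\Cof(F)$ has as terms the directed pushouts
\[
\Cof(F)_k=\Cyl(F_k)\amalg_{\A_k}\A_{k-1},
\]
formed along $g$ and $d$. Its differential is
\begin{equation}\label{eq:cof}
\Cof(F)_k\xrightarrow{(q,\mathrm{id})}\B_k\amalg_{\A_k}\A_{k-1}\xrightarrow{(jd,h)}\Cof(F)_{k-1}.
\end{equation}
The second functor is glued by means of $jFd\to hd$, whose fiber $gd\simeq d^2$ vanishes in $\Cof(F)_{k-1}$. The \emph{coproduct totalization} of a cube is defined recursively by
\[
\tot^\amalg(\A_*)=\Cof\bigl(\tot^\amalg(\A_{1,*})\to\tot^\amalg(\A_{0,*})\bigr).
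\]
This is the construction of \cite[\S\S 4.3--4.4]{CDW}, up to shifts of the differentials, which can be absorbed into natural equivalences of the terms. For the opposite direction of the $2$-cells, see Remark \ref{rem:op}.

\subsection{Wrapped Fukaya categories}

For a stopped Liouville sector $Y$, possibly with corners, let $\W(Y)\in\Cat$ be the category of perfect modules over its wrapped Fukaya category. Grading and orientation data are fixed on $X$ and inherited by all manifolds derived from it. For the torus we use the data given by the cotangent polarization. We rely on the following results of Ganatra, Pardon and Shende.

\begin{enumerate}
\item[(W1)] $\W$ is covariant for inclusions of stopped sectors. A deformation of a finite diagram of inclusions induces an equivalence of diagrams of categories \cite[\S 3]{GPS1}, \cite[\S\S 2--3]{GPS2}.
\item[(W2)] Near a face, a sector has the form $F\times T^*(-1,0]$. Adding to the Liouville field the lift of a small outward vector field on $(-1,0]$ makes the face convex. If we do this to some of the faces and place a stop along each $F$, or along its core, then $\W$ is unchanged \cite[\S 2.7]{GPS1}, \cite[Cor.~3.9]{GPS2}. The \emph{Orlov functor} is $\W(F)\to\W(F\times T^*[0,1])$ followed by the inclusion of the collar.
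\item[(W3)] For Weinstein sectors, the K\"unneth functor is an equivalence \cite[Thms.~1.5, 1.14]{GPS2}. Thus multiplying by $T^*[0,1]$ does not change $\W$, compatibly with inclusions, and multiplying by a half-plane gives $0$. Multiplying $F$ by the disc with three boundary punctures gives $\Fun(\Delta^1,\W(F))$. Its three collars correspond to the three indecomposable representations of the $A_2$-quiver.
\item[(W4)] $\W$ takes sectorial coverings to colimits, provided that all strata are Weinstein up to deformation. A sector glued from such pieces is again Weinstein up to deformation \cite[Thm.~1.35, \S 12]{GPS2}.
\item[(W5)] Removing a mostly Legendrian stop amounts to taking the quotient by its linking discs. For a Weinstein manifold with such a stop, the linking discs and cocores generate \cite[Thms.~1.20, 1.14]{GPS2}.
\end{enumerate}

\subsection{Fukaya--Seidel complexes}\label{sub:FS}

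\begin{defi}
A \emph{tower} is a chain of Liouville domains $Y_0\supset Y_1\supset\cdots$, each of codimension $2$ in the preceding one and carrying the restricted Liouville form, together with functions $\varphi_k\colon Y_k\to\RR$. We require that $\varphi_k$ vanishes on $Y_{k+1}$ and that the Liouville field $V_k$ of $Y_k$ satisfies $V_k\varphi_k>0$ on $\{\varphi_k\geq0\}$.
\end{defi}

The flow of $V_k$ embeds $Y_{k+1}$ as a Liouville hypersurface in the contact boundary of $Y_k$. We put $\FS_k=\W(Y_k,Y_{k+1})$ and define the differential as stop removal followed by the Orlov functor:
\[
d\colon\W(Y_{k+1},Y_{k+2})\longrightarrow\W(Y_{k+1})\longrightarrow\W(Y_k,Y_{k+1}).
\]
An Orlov functor followed by removal of its stop factors through a product with a half-plane, so $d^2\simeq0$. By (W1), the complex $\FS_\bullet$ is invariant under deformations of the tower.

Let $\cL\subset\CC^m\times(\CC^m)^*$ be a closed algebraic subset which is invariant under scaling either factor and on which $\xi(x)=0$. We call a basis $f=(f_1,\dots,f_m)$ of linear forms \emph{generic} for $\cL$ if there are no $k$ and $(x,\xi)\in\cL$ with
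\begin{equation}\label{eq:generic}
x\neq0,\qquad f_1(x)=\dots=f_{k-1}(x)=0,\qquad 0\neq\xi\in\langle f_1,\dots,f_k\rangle .
\end{equation}
This is a Zariski open condition. Given constants $0<c_1\ll\dots\ll c_m\ll1$, we put
\[
H_k=\{f_1=c_1,\dots,f_k=c_k\},\qquad \varphi_k=\re f_{k+1}-c_{k+1}.
\]

\begin{lem}\label{lem:tower}
Let $X_t\subset\CC^m$ be closed complex submanifolds whose conormal vectors accumulate only in $\cL$ as $t\to0$, and let $f$ be generic. For small $t$, the sets $Y_k=X_t\cap H_k\cap\{|x|\leq1\}$ with the radial Liouville form are a tower. Up to deformation, it is independent of $f$ and of the $c_k$.
\end{lem}

\begin{proof}
Consider a limit $(x,T)$ of points of $Y_k$ and tangent spaces of $X_t$. Then $x\in T$. For $j<k$ the ratio $f_j(x)/|x|$ is $O(c_{k-1}/c_k)$, hence small. By \eqref{eq:generic} and compactness, $f_1,\dots,f_k$ are independent on $T$, with a bound that does not depend on the $c_j$. The limit of $V_k$ is the orthogonal projection of $x/2$ to their common kernel in $T$. Hence it equals $x/2+O(c_k)$. It is therefore outward along $|x|=1$, and it increases $\varphi_k$ where $\varphi_k\geq0$. These estimates are uniform along compact paths of generic bases, and the generic bases form a connected set.
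\end{proof}

We denote the resulting complex by $\FS_\bullet(X_t)$.

For a smooth affine variety $X\subset\CC^m$ we take $X_t=tX$, and we let $\cL(X)$ be the limit of the conormal varieties. A limit of conic Lagrangian subvarieties in an algebraic one-parameter family is conic Lagrangian \cite{LT88}. So the form $\xi\cdot dx$ vanishes on $\cL(X)$, and invariance under scaling $x$ gives $\xi(x)=0$. Generic bases exist. Indeed, the projectivization of $\cL(X)$ and the locus \eqref{eq:generic} both have dimension at most $m-2$ in the homogeneous variety $\{\xi(x)=0\}\subset\PP^{m-1}\times\check\PP^{m-1}$, which has dimension $2m-3$.

In this case, rescaling shows that the Liouville field of $tX\cap H_k$ is outward along every sphere of radius at least $1$. Moreover, by \eqref{eq:generic}, the critical points of $f_{k+1}$ on $tX\cap H_k$ have norm $O(c_k)$. Thus $Y_k$ is a Liouville domain for the entire affine variety $X_k=X\cap t^{-1}H_k$, and its stop is a fiber of $f_{k+1}$ beyond all critical values. A small generic perturbation of $f$ makes each $f_{k+1}|_{X_k}$ a Lefschetz fibration. This defines $\FS_\bullet(X)$. By deformation, it is invariant under replacing $X$ by its image under an element of $\mathrm{GL}_m(\CC)$.

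\section{Totalization via cosheaves on $\RR^m$}\label{sec:alg}

\subsection{Spherical cosheaves}

Let $P$ be the poset $\{+\to0\leftarrow-\}$. An element $s\in P^m$ is a sign vector, and it names a face of the coordinate arrangement in $\RR^m$. By a \emph{cosheaf} we mean a functor $\E\colon P^m\to\Cat$. For the sake of induction we also allow values in $\Fun(K,\Cat)$ for a small category $K$. Singling out a coordinate presents $\E$ as a cospan $\E^+\to\E^0\leftarrow\E^-$ of cosheaves on $\RR^{m-1}$.

\begin{defi}
A cospan of diagrams in $\Cat$ is \emph{cylindrical} if it is equivalent to
\[
\A\xrightarrow{\ g\ }\Cyl(F)\xleftarrow{\ h\ }\A
\]
for some morphism of diagrams $F$. It is \emph{spherical} if it is cylindrical and remains so when its legs are exchanged. A cosheaf is \emph{spherical} if it is a spherical cospan in each coordinate.
\end{defi}

\begin{lem}\label{lem:recognize}
Suppose that $\E^\pm\to\E^0$ are objectwise fully faithful. Suppose also that there is a subdiagram of admissible subcategories $\B\subset\E^0$ with $\B^\perp=\E^+$ and ${}^\perp\B=\E^-$. Then the cospan is cylindrical.
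\end{lem}

\begin{proof}
Consider the subdiagram of $\Fun(\Delta^1,\E^0)$ consisting of arrows $e\to b$ with $e\in\E^+$, $b\in\B$ and cofiber in $\E^-$. Evaluation at the source identifies it with $\E^+$. We obtain morphisms of diagrams $F\colon\E^+\to\B$ and $\Cyl(F)\to\E^0$. The latter matches the two semiorthogonal components, as well as the morphism spaces $\operatorname{Hom}(e,b)\simeq\operatorname{Hom}(Fe,b)$ between them. Hence it is an equivalence, and it takes the image of $h$ to ${}^\perp\B$.
\end{proof}

The \emph{cube} $\A_*(\E)$ of a cosheaf is obtained by applying the operation
\begin{equation}\label{eq:cube}
(\E^+\to\E^0\leftarrow\E^-)\longmapsto(\E^+\to\E^0/\E^-)
\end{equation}
in every coordinate. Since $\Cyl$ commutes with colimits, applying \eqref{eq:cube} in one coordinate preserves sphericalness in the others.

\begin{prop}\label{prop:BC}
If $\E$ is spherical, then $\A_*(\E)$ is a Beck--Chevalley cube of spherical functors.
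\end{prop}

\begin{proof}
Apply \eqref{eq:cube} in all coordinates but one. The result is a spherical cospan of $(m-1)$-cubes. Its two cylindrical structures give objectwise a $4$-periodic semiorthogonal decomposition of $\Cyl(F)$. So $F$ is objectwise spherical \cite{HLS,DKSS}. In the factorization $F=qg$, the functor $g$ is the leg $h$ of the second cylindrical structure. Thus both factors have right adjoints that commute with the structure maps of the $(m-1)$-cube. This is the Beck--Chevalley condition.
\end{proof}

\subsection{The complex of alternating sign vectors}

Call $U\subset P^m$ \emph{open} if it is stable under replacing zeros by signs, and put $\E(U)=\colim_{s\in U}\E_s$. The nerve of a union of open sets is the union of their nerves, so
\begin{equation}\label{eq:MV}
\E(U\cup U')\simeq\E(U)\amalg_{\E(U\cap U')}\E(U').
\end{equation}
Let $U_k^\pm$ be the set of sign vectors which contain an alternating subsequence of $k$ nonzero signs ending in $\pm$. For $k\leq0$ put $U_k^\pm=P^m$. These sets are open, and $U_{k+1}^\pm\subset U_k^+\cap U_k^-$. The inclusions therefore make the categories
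\[
\C_k(\E)=\E(U_k^+)/\E(U_{k+1}^-)
\]
into a complex.

\begin{thm}\label{thm:alg}
For every spherical cosheaf $\E$, there is an equivalence $\C_\bullet(\E)\simeq\tot^\amalg\A_*(\E)$.
\end{thm}

\begin{proof}
We use induction on $m$, allowing values in any $\Fun(K,\Cat)$. The case $m=0$ is trivial. Write $\E$ in its first coordinate as $\A\xrightarrow{g}\Cyl(F)\xleftarrow{h}\A$. Then $F\colon\A\to\B$ is a spherical cosheaf on $\RR^{m-1}$ with values in $\Fun(K\times\Delta^1,\Cat)$. By induction it suffices to prove that $\C_\bullet(\E)\simeq\Cof(\C_\bullet(F))$.

\emph{Step 1: a half twist.} The second cylindrical structure identifies
\[
\A\xrightarrow{h}\Cyl(F)\xrightarrow{q'}\B
\qquad\text{with}\qquad
\A'\xrightarrow{g}\Cyl(F')\xrightarrow{q}\B'
\]
for some $F'$. Composing the arrows gives $F'\simeq F$. We thus obtain an autoequivalence $\rho$ of $\Cyl(F)$ which carries the factorization $F=qg$ to the factorization $F=q'h$. It takes $\ker q=h\A$ to $\ker q'=g\A$. So $\rho$ is an equivalence from the cospan $\E$ to the cospan with exchanged legs.

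\emph{Step 2: the recursion.} For a sign $\sigma$ put
\[
L_k^\sigma=\C_k(\E^0)\amalg_{\C_k(\E^\sigma)}\C_{k-1}(\E^\sigma),
\qquad
\partial\colon L_k^\sigma\longrightarrow\C_{k-1}(\E^0)\longrightarrow L_{k-1}^{-\sigma}.
\]
The first arrow of $\partial$ comes from the chain map $\C_\bullet(\E^\sigma)\to\C_\bullet(\E^0)$. Let $\sigma_k=(-1)^{k-1}$. An alternating subsequence either omits the first entry or starts with it. With primes denoting subsets of $P^{m-1}$, this gives
\[
U_k^+=(P\times U_k'^+)\cup(\{\sigma_k\}\times U_{k-1}'^+),\qquad
U_{k+1}^-=(P\times U_{k+1}'^-)\cup(\{\sigma_k\}\times U_k'^-).
\]
Applying \eqref{eq:MV} and taking cofibers, we find $\C_k(\E)\simeq L_k^{\sigma_k}$. The differential is $\partial$, because it is induced by $U_k^+\subset P\times U_{k-1}'^+\subset U_{k-1}^+$.

\emph{Step 3: untwisting.} The half twist induces equivalences $\rho\colon L_k^\sigma\to L_k^{-\sigma}$ commuting with $\partial$. The powers $\rho^{k-1}$ therefore give an equivalence of complexes
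\[
(L_k^+,\partial\rho)_k\simeq(L_k^{\sigma_k},\partial)_k .
\]
The functor $\C_k$ commutes with $\Cyl$, so $L_k^+=\Cof(\C_\bullet(F))_k$. The functor $\partial\colon L_k^-\to L_{k-1}^+$ annihilates $g\,\C_k(\A)$, since $gd\simeq d^2\simeq0$ in the target. It thus factors through the localization
\[
(q',\mathrm{id})\colon L_k^-\longrightarrow\C_k(\B)\amalg_{\C_k(\A)}\C_{k-1}(\A),
\]
and the induced functor is $(jd,h)$. By Step 1 we have $(q',\mathrm{id})\rho\simeq(q,\mathrm{id})$. Hence $\partial\rho$ is the differential \eqref{eq:cof}.
\end{proof}

\begin{rem}\label{rem:op}
Passing to opposite categories preserves sphericalness, by Lemma \ref{lem:recognize}, and it commutes with $\C_\bullet$ and $\A_*$. So Theorem \ref{thm:alg} also holds for the totalization formed with reversed $2$-cells.
\end{rem}

\section{Fukaya cubes}\label{sec:geo}

We write $x=a+ib$ for a point of $\CC^m$ and $\lambda_0=-b\cdot da$. For an odd function $\zeta\colon\RR\to\RR$, the form $\lambda_\zeta=\lambda_0+d\sum\zeta(a_i)b_i$ has Liouville field
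\[
V_\zeta=\sum_i\zeta(a_i)\,\partial_{a_i}+(1-\zeta'(a_i))\,b_i\,\partial_{b_i}.
\]
The choice $\zeta(a)=a/2$ gives the radial form. We fix constants
\[
0<\varepsilon=c_0\ll c_1\ll\dots\ll c_{m+1}\ll1
\]
depending only on $m$. Constants implied by $O(\cdot)$ also depend only on $m$. The parameter $t$ is always chosen last, and $o(1)$ refers to $t\to0$. All constructions in this section take place in a fixed large ball.

\subsection{Coordinate degenerations and their sectors}

\begin{defi}
A family of closed real submanifolds $X_t\subset\CC^m$ of fixed dimension is a \emph{coordinate degeneration} if the following holds. Whenever points $x_t\in X_t$ and their tangent spaces converge to $(x,T)$ along a sequence $t\to0$, the space $T$ is complex and contains $\CC^I$, where $I=\{i\mid x_i\neq0\}$. The degeneration is \emph{holomorphic} if the $X_t$ are complex submanifolds.
\end{defi}

For small $t$ the manifold $X_t$ is then symplectic. Since $V_\zeta(x)\in\CC^I$, the Liouville field of $\lambda_\zeta|_{X_t}$ is $V_\zeta+o(1)$. In the holomorphic case, the condition says that the conormal vectors accumulate only in
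\[
\cL_0=\{x_i\xi_i=0\text{ for all }i\}.
\]
A generic basis for $\cL_0$ is given in \S\ref{sub:flag}, so $\FS_\bullet(X_t)$ is defined.

Call $\psi\colon\CC\to\CC$ \emph{admissible} if $\psi(x)=xe^{\ell(x)}$ for a smooth function $\ell$ vanishing near $0$. Call it a \emph{straightening} if it is also constant on each of the half-planes $\{\pm a\geq\varepsilon/2\}$. Straightenings exist, and both conditions are convex in $\ell$.

\begin{lem}\label{lem:straight}
If $X_t$ is a coordinate degeneration and $\psi=(\psi_1,\dots,\psi_m)$ is a tuple of admissible maps, then $\psi^{-1}(X_t)$ is a coordinate degeneration. This holds uniformly along linear paths in $\ell$.
\end{lem}

\begin{proof}
The points $x$ and $\psi(x)$ have the same support $I$. A limiting tangent space of $X_t$ at $\psi(x)$ has the form $T=\CC^I\oplus T'$ with $T'\subset\CC^{I^c}$. The derivative $D\psi_x$ preserves $\CC^I$ and is the identity on $\CC^{I^c}$. So it is transverse to $T$, with preimage $T$. Transverse preimages vary continuously.
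\end{proof}

From now on $X_t$ is holomorphic, and $X=\psi^{-1}(X_t)$ for a tuple of straightenings. For a sign vector $s$ with support $I$, put
\[
O_s=\{a\in[-2,2]^m\mid s_ia_i\geq\varepsilon\text{ for }i\in I\}.
\]
Over a neighborhood of $O_s$, the manifold $X$ is \emph{exactly} the product of a submanifold $X_s\subset\CC^{I^c}$ with a region in $\CC^I=T^*\RR^I$. The form $\lambda_0$ splits accordingly, and its Liouville field is outward along $|b|=1$. Completing along $|b|=1$, the part $X|_{O_s}$ of $X$ over $O_s$ becomes a Liouville sector with corners.

\begin{defi}
The \emph{Fukaya cosheaf} of the degeneration is $\E_s=\W(X|_{O_s})$. Its \emph{Fukaya cube} is $\A_*(\E)$.
\end{defi}

By (W1) and convexity, these do not depend on the straightenings.

The factor $X_s$ is the straightening of a slice $X_t\cap\{x_i=\mathrm{const},\ i\in I\}$, which is again a holomorphic coordinate degeneration. Making its faces convex, deforming to the radial form and undoing $\psi$, we arrive at a Stein domain. Every sector used below is glued from products of the $X_s$ with cotangent bundles and planar sectors. So the Weinstein hypotheses of (W3) and (W4) hold throughout.

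\begin{prop}\label{prop:spherical}
The Fukaya cosheaf is spherical. In particular, all functors $\E_s\to\E_0$ are fully faithful.
\end{prop}

\begin{proof}
Fix a coordinate $x_i$. We may choose $\psi_i$ to be constant outside the half-strip $\Omega=\{|a|\leq\varepsilon/4,\ b\leq\varepsilon/4\}$, since $\log x$ has a branch on the complement. Choose an embedded line $\Gamma\subset\{|a|<\varepsilon/2\}$ which runs around $\Omega$, has two vertical ends pointing down, and satisfies $\int_\Gamma b\,da=0$. We take it to be $\varepsilon$ times a fixed curve.

There is then a function of $x_i$, compactly supported near $\Gamma$ and with differential $O(\varepsilon)$, whose differential added to $\lambda_0$ gives a form vanishing on $\Gamma$. This is a deformation of our diagram of sectors. After it, $\Gamma$ cuts the strip $\{|a_i|\leq2\}$ into two sectors. The inner one contains $\Omega$. The outer one is a disc with three boundary punctures, and $X$ is a product over it.

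By (W3) and (W4), the category $\E^0$ is objectwise the cylinder of the Orlov functor from the fiber over $\Gamma$ to the inner part. The two remaining legs of the cylinder are $\E^+$ and $\E^-$. The images of the inner parts form a subdiagram $\B\subset\E^0$, since inclusions in the other coordinates preserve inner parts. By Lemma \ref{lem:recognize}, the cospan is cylindrical for one order of its legs. This order is dictated by the cyclic order of the three collars. Rotating $\Omega$ and $\Gamma$ by $\pi$ preserves the orientation and exchanges the two legs, which gives the other order.
\end{proof}

We will need sectors over more general subsets of $\RR^m$. Fix an odd function $\gamma$, obtained by rescaling a fixed one, such that
\[
\gamma(a)=0\ \text{ for }|a|\leq2\varepsilon,\qquad \gamma'(a)>0\ \text{ for }|a|>2\varepsilon,\qquad\gamma(a)=a\ \text{ for }|a|\geq4\varepsilon .
\]
Put $\gamma_u=(1-u)\,\mathrm{id}+u\gamma$, and apply these functions to vectors coordinatewise. Call a compact submanifold with corners $K\subset(-2,2)^m$ \emph{transverse} if all its faces are transverse to all coordinate subspaces. Then $\widetilde K=\gamma^{-1}(K)$ is a manifold with corners, and it is a product in the direction $a_i$ where $|a_i|<2\varepsilon$. We put
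\[
X(K)=\{a+ib\in X\mid a\in\widetilde K,\ b\in T_a\widetilde K\}.
\]
Near a point with $I=\{i\mid |a_i|\geq\varepsilon\}$, this is $X_s\times T^*K'$ for some $K'\subset\RR^I$. So $(X(K),\lambda_0)$ completes to a sector with corners.

Call a function or vector field on $\widetilde K$ \emph{split} if, wherever $|a_i|\leq\varepsilon$, it is independent of $a_i$ and has no $i$th component. Split fields exist locally and can be glued by split partitions of unity. In the local product, a split field $w$ is a field on $K'$. Its flow therefore lifts to $X(K)$ and preserves $\lambda_0$. This lets us transfer collars and tubular neighborhoods from $\widetilde K$ to $X(K)$. Furthermore, replacing $\lambda_0$ by $\lambda_0+d(b\cdot w)$ adds the cotangent lift of $w$ to the Liouville field. We denote the result by $X(K,w)$.

\begin{lem}\label{lem:descent}
Let $N$ be a transverse convex body, and let $U\subset P^m$ be the set of faces which it meets. Then $\W(X(N))\simeq\E(U)$, naturally for inclusions of such bodies.
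\end{lem}

\begin{proof}
By transversality $U$ is open, and $N$ meets a face as soon as it meets its closure. Cover $\RR$ by
\[
J_-=(-\infty,-\varepsilon],\qquad J_0=[-\tfrac32\varepsilon,\tfrac32\varepsilon],\qquad J_+=[\varepsilon,\infty),
\]
and put $J_s=\prod J_{s_i}$. Apply (W4) in one coordinate after another. This presents $\W(X(N))$ as the colimit of the categories of the sectors over $\widetilde N\cap J_{s'}\cap J_s$, indexed by the arrows $s'\to s$ of $P^m$.

The map $\gamma$ sends $J_{s'}\cap J_s$ onto the closure of the face $s$. So the piece is empty unless $s\in U$. If $s\in U$, it is a ball with corners. Indeed, replacing $\gamma$ by the diffeomorphism $\gamma_u$ with $u<1$ close to $1$ changes it by an isotopy, and the result is diffeomorphic to a convex body. The piece is a product with $J_0$ in each coordinate where $s'$ vanishes. Hence the inclusion of the sector over it into $X|_{O_{s'}}$ only adds collars, up to isotopy and smoothing of corners, and it induces an equivalence with $\E_{s'}$.

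We are left with the colimit of $\E_{s'}$ over the twisted arrow poset of $U$. The projection $(s'\to s)\mapsto s'$ is cofinal, so this colimit is $\E(U)$. All comparison maps come from inclusions of sectors, which gives naturality.
\end{proof}

\subsection{The Vandermonde flag}\label{sub:flag}

We use the linear forms
\[
f_j(x)=\sum_{i=1}^m i^{\,j-1}x_i,\qquad 1\leq j\leq m+1 .
\]
For $k\leq m$, all maximal minors of $(f_1,\dots,f_k)$ are nonzero. Hence in \eqref{eq:generic} the vector $x$ has at least $k$ nonzero coordinates, while $\xi$ has at most $k-1$ vanishing ones. So $(f_1,\dots,f_m)$ is generic for $\cL_0$. For $0\leq k\leq m$ put
\[
S_k=H_k\cap\{a\in\RR^m\mid|a|\leq1\},\qquad K_k=S_k\cap\{f_{k+1}\leq c_{k+1}\},\qquad R_k=K_k\cap\{|a|=1\}.
\]
The boundary of $K_k$ consists of the flat face $S_{k+1}$ and the round face $R_k$. Both are empty for $k=m$. The next lemma is a form of Descartes' rule of signs.

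\begin{lem}\label{lem:signs}
Every point of $H_k\cap\RR^m$ has at least $k$ coordinates of absolute value greater than $4\varepsilon$. The sets $S_k$, $K_k$ and $R_k$ are transverse. The faces which meet $K_k$ are those in $U_k^+$, and the faces which meet $R_k$ are those in $U_{k+1}^-$.
\end{lem}

\begin{proof}
Let $k\geq1$, and let $Q$ be one of a fixed finite set of monic polynomials of degree $k-1$. On $H_k$ we have
\begin{equation}\label{eq:Q}
\textstyle\sum_iQ(i)\,a_i=c_k+O(c_{k-1}).
\end{equation}
Taking $Q$ to vanish at any given $k-1$ indices proves the first claim. So $H_k$ meets $\RR^I$ only if $|I|\geq k$. In that case it meets $\RR^I$ transversally, in an affine subspace at distance $O(c_k)$ from the origin. This proves the second claim.

Suppose that $s\in U_k^\pm$, with an alternating subsequence at positions $i_1<\dots<i_k$. Consider the vector with entries $\pm\prod_{j\neq l}(i_l-i_j)^{-1}$ at the positions $i_l$ and zeros elsewhere. It satisfies $(f_1,\dots,f_k)=(0,\dots,0,\pm1)$. By perturbing it, we can realize these values, and all nearby ones, on the face $s$. Scaling by $c_k$ shows that every face in $U_k^+$ meets $H_k$ in a point of norm $O(c_k)$, which lies in $K_k$. If $s\in U_{k+1}^-$, start at such a point and move along a vector of the face $s$ with $f_1=\dots=f_k=0$ and $f_{k+1}<0$. This path reaches $R_k$.

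Suppose that $s\notin U_k^\pm$. Then $(s_1,\dots,s_m,\mp)$ has at most $k-1$ sign changes. So there is a monic $Q$ of degree $k-1$ with $\pm s_iQ(i)<0$ whenever $s_i\neq0$: place a root at each sign change and the remaining roots at $0$. If $s\notin U_k^+$, then \eqref{eq:Q} shows that the face misses $H_k$. If $s\notin U_{k+1}^-$, the corresponding polynomial of degree $k$ shows that $|a|=O(c_{k+1})$ on the intersection of the face with $K_k$. So the face misses $R_k$.
\end{proof}

\subsection{Deforming the hyperplane sections}

For parameters $\psi,\kappa,\beta,u$, put $y=\gamma_u(a)+i\gamma_u'(a)b$ and
\[
Y_k=\{x\in\psi^{-1}(X_t)\mid y\in H_k,\ |\re y|^2+|b|^2/\beta^2\leq1\},\qquad\varphi_k=\re f_{k+1}(y)-c_{k+1}.
\]
We equip $Y_k$ with the form $\lambda_\zeta$ for $\zeta=\kappa\gamma_u$. For $(\psi,\kappa,\beta,u)=(\mathrm{id},\frac12,1,0)$ this is the tower of Lemma \ref{lem:tower}. We move the parameters in four stages:
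\begin{enumerate}
\item deform $\psi$ to a tuple of straightenings;
\item decrease $\kappa$ to any prescribed value in $(0,\varepsilon^2]$;
\item decrease $\beta$ to $\varepsilon$;
\item increase $u$ to $1$.
\end{enumerate}

\begin{prop}\label{prop:deform}
For small $t$, this is a deformation of towers.
\end{prop}

\begin{proof}
The conditions to be checked are open, and the path is compact. So it suffices to check them at a limit $(x,T)$ with $y(x)\in H_k$. Here $T=\CC^I\oplus T'$ is complex, by Lemma \ref{lem:straight}. Let $\Pi$ be the orthogonal projection onto $T$, and let $A$ be the real matrix of $(f_1,\dots,f_k)$. Let $D$ be the derivative of $x\mapsto y$, and let $D^\sharp$ be its adjoint with respect to the symplectic form.

The map $D$ is block diagonal, and $DD^\sharp=\operatorname{diag}(\gamma_u'(a_i)^2)$. It is the scalar $1-u$ on $\CC^{I^c}$, so $D$ and $D^\sharp$ commute with $\Pi$. We have $D=O(1)$, because $\gamma''=O(1/\varepsilon)$ and $|b|\leq\varepsilon$ whenever $u>0$. The matrix
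\[
G=AD\,\Pi D^\sharp A^{\mathsf T}=A\operatorname{diag}(\gamma_u'(a_i)^2)\,\Pi A^{\mathsf T}
\]
is Hermitian. By Lemma \ref{lem:signs}, there is a set $J$ of $k$ indices with $|a_i|>4\varepsilon$. For these $\gamma_u'(a_i)=1$, so $G\geq A_JA_J^{\mathsf T}$, where $A_J$ is the invertible submatrix with columns $J$. Thus $G$ is invertible and $G^{-1}=O(1)$.

It follows that $AD|_T$ is surjective and that its kernel is symplectic, with symplectic complement the image of $\Pi D^\sharp A^{\mathsf T}$. The limit of the Liouville field of $Y_k$ is therefore
\[
V_k=V_\zeta-\Pi D^\sharp A^{\mathsf T}G^{-1}AD\,V_\zeta .
\]
A direct computation gives
\[
DV_\zeta=\kappa\re y+i(1-\kappa)\im y+O(\kappa\varepsilon).
\]
The error vanishes for $u=0$, and for $u>0$ we use $|b|\leq\varepsilon$. Since $Ay=(c_1,\dots,c_k)$ is real, we conclude that $V_k=V_\zeta+O(\kappa c_k)$.

Hence $V_k\varphi_k=\kappa\re f_{k+1}(y)+O(\kappa c_k)$, which is positive where $\varphi_k\geq0$. For the boundary, write $B=|b|/\beta$. Then
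\[
\tfrac12V_k\bigl(|\re y|^2+B^2\bigr)\geq\kappa|\re y|^2+\tfrac12B^2-O(\kappa c_k)-O(\kappa c_kB/\beta).
\]
On the boundary the first two terms sum to at least $(\kappa+B^2)/3$. Since $\kappa\leq\beta^2$ along the path, the last two are $O(c_k)(\kappa+B^2)$. So $V_k$ points outward.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tot}}

\begin{prop}\label{prop:FS=C}
For small $t$, there is an equivalence $\FS_\bullet(X_t)\simeq\C_\bullet(\E)$.
\end{prop}

\begin{proof}
\emph{Step 1: normal form.} At the end of the deformation, $Y_k$ is a domain in $X(S_k,w_k)$, where $w_k$ is the orthogonal projection of the vector field $\kappa\gamma(a)$ to $\widetilde S_k$. These fields are split and have three properties:
\begin{itemize}
\item $w_k$ is outward along $\partial\widetilde S_k$;
\item $w_k\varphi_k>0$ where $\varphi_k\geq0$;
\item $w_{k+1}$ is the orthogonal projection of $w_k$ to $\widetilde S_{k+1}$.
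\end{itemize}
The first two follow from Proposition \ref{prop:deform} for $X_t=\CC^m$ at $b=0$. Conversely, take any compact family of split systems with these properties and multiply it by a small positive constant. It then defines a family of towers on the same sets $Y_k$, since the Liouville field acts on functions of $\gamma(a)$ as $w_k$ does, and it expands $|b|$. The three properties are convex, and $\kappa$ can be prescribed as small as we like. We may therefore assume that $w_k$ is the sum of $w_{k+1}$ and a positive constant normal field in a split collar of $\widetilde S_{k+1}$.

\emph{Step 2: passing to sectors.} Let $K$ be transverse, and let $R$ be a face of $K$. Write $\W(K,R)=\W(X(K,w))$, where $w$ is a small split field which is outward along $R$, and tangent to the other faces and of product form near them. This does not depend on $w$, by convexity.

The domain $Y_k\cap\{\varphi_k\leq0\}$ has the same completion as $Y_k$. By Step 1, it is obtained from such a sector over $K_k$ by making the flat face convex as in (W2), and the hypersurface in that face is $Y_{k+1}$. Hence $\FS_k\simeq\W(K_k,R_k)$, and the differential is the bottom row of the following diagram.
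\[
\begin{tikzcd}
\W(X(K_{k+1}))\ar[r]\ar[d]&\W(X(S_{k+1}))\ar[r]\ar[d]&\W(X(K_k))\ar[d]\\
\W(K_{k+1},R_{k+1})\ar[r]&\W(S_{k+1},\partial S_{k+1})\ar[r]&\W(K_k,R_k)
\end{tikzcd}
\]
In each row, the first arrow is an inclusion, and the second is stabilization followed by the inclusion of a collar. For the vertical arrows, we choose the fields to be supported near the round faces and include the complements of their supports. The diagram commutes, since it comes from a diagram of sectors.

A collar of the round face is now the product of $X(R_k)$ with a half-plane. By (W3) and (W4), the right vertical arrow is thus the quotient by the image of $\W(X(R_k))$. The same holds for the left one, with $k+1$ in place of $k$.

\emph{Step 3: descent.} Thicken the $K_k$ to nested transverse convex bodies $N_{k+1}\subset N_k$, so thin that $N_k$ meets the same faces as $K_k$. A split tubular neighborhood identifies $X(N_k)$ with $X(K_k)\times T^*[0,1]^k$, up to smoothing corners. Under these identifications, the inclusion $X(N_{k+1})\subset X(N_k)$ is isotopic to the $k$-fold stabilization of $X(K_{k+1})\times T^*[0,1]\subset X(K_k)$. By (W3) and Lemmas \ref{lem:descent} and \ref{lem:signs}, the top row of the diagram is the canonical functor $\E(U_{k+1}^+)\to\E(U_k^+)$.

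Finally, cover $X(R_k)$ as in the proof of Lemma \ref{lem:descent}. The pieces are products of the $X_s$ with cotangent bundles, where $s$ runs through the faces meeting $R_k$. They are generated by products of objects of $\W(X_s)$ with cotangent fibers. So the image of $\W(X(R_k))$ generates the same thick subcategory as the $\E_s$ with $s\in U_{k+1}^-$. Thus $\FS_k\simeq\C_k(\E)$. The differentials agree, since both are induced on these localizations by the top row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tot}]
The statements about coordinate degenerations follow from Propositions \ref{prop:spherical}, \ref{prop:BC} and \ref{prop:FS=C} and Theorem \ref{thm:alg}.

Now let $X$ be a smooth affine variety, and let $\chi$ be a generic one-parameter subgroup of the diagonal torus. The limit of $\chi(u)\cL(X)$ as $u\to0$ is cut out by an initial ideal for a generic weight, so it is invariant under the whole torus. It is conic Lagrangian \cite{LT88}. Evaluating $\xi\cdot dx$ on the generators of the action shows that it lies in $\cL_0$.

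Choose $t(u)$ so small that, for $t\leq t(u)$, the unit conormal vectors of $t\chi(u)X$ over the ball of radius $1/u$ lie within distance $u$ of $\chi(u)\cL(X)$. Then the manifolds $t\chi(u)X$ with $t\leq t(u)$ form a holomorphic coordinate degeneration as $u\to0$, uniformly in $t$. For small $u$, the Vandermonde basis is generic for $\chi(u)\cL(X)$, with uniform bounds. The complex of this degeneration is therefore $\FS_\bullet(\chi(u)X)\simeq\FS_\bullet(X)$.
\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

Let $\Sigma$ be the fan of $Z$, in a lattice $N$ with dual $M$, and put $T=M_\RR/M$. We identify a cone of $\Sigma$ with the set of indices of its rays.

\begin{lem}\label{lem:toric}
The family \eqref{eq:Xt} is a holomorphic coordinate degeneration. The support of each of its limit points is a cone of $\Sigma$.
\end{lem}

\begin{proof}
The $v_i$ generate $N$ as a monoid, so $X_t$ is a closed submanifold. Suppose that $I$ is not a cone, and write $\sum_{i\in I}v_i=\sum n_jv_j$ with $n_j\geq0$ supported on a cone. By ampleness, $e=\sum_{i\in I}\nu_i-\sum n_j\nu_j$ is positive. On $X_t$ we have $\prod_{i\in I}x_i=t^e\prod x_j^{n_j}$, which tends to $0$ on bounded sets. So the support of a limit point lies in a maximal cone $\sigma$. Let $(v_i^*)_{i\in\sigma}$ be the dual basis. The vector $(\langle v_i^*,v_j\rangle x_j)_j$ is tangent to $X_t$, and it converges to $x_i$ times the $i$th basis vector.
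\end{proof}

\subsection{The skeleton}

For a sign vector $s$ whose support is a cone $\tau$, put
\[
T_s=\{\theta\in T\mid e^{2\pi i\langle\theta,v_j\rangle}=s_j\text{ for }j\in\tau\},\qquad\Lambda_s=T_s\times\tau\subset T\times N_\RR=T^*T .
\]
The union $\Lambda$ of the $\Lambda_s$ is the skeleton of \cite{FLTZ} for the stacky fan with ray vectors $2v_i$. Each face of a piece $\Lambda_s$ is open in the clean intersection of the conormal bundles of $T_s$ and of some $T_{s'}$ with $s\to s'$, and it lies in $\Lambda_{s'}$. Consequently:
\begin{equation}\label{eq:tangent}
\text{a vector field tangent to all the $\Lambda_s$ preserves each of them.}
\end{equation}

\begin{prop}\label{prop:skeleton}
There is an equivalence $\E_0\simeq\W(T^*T,\partial_\infty\Lambda)$ with the following property. For $s\neq0$, the subcategory $\E_s$ is generated by the linking discs at generic points of the pieces $\Lambda_{s'}$ with $s'\to s$.
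\end{prop}

\begin{proof}
\emph{Step 1: a cotangent model.} Put $r=\varepsilon/20$. Choose an admissible map $\psi^0$ which commutes with rotations, preserves arguments, and equals $rx/|x|$ for $|x|\geq2r$. Choose a function $\chi(a)$ which is $0$ for $|a|\leq3r$ and $1$ for $|a|\geq4r$. For $u\in[0,1]$ put
\[
\psi^u(x)=\psi^0\bigl(x\,e^{-iu\chi(a)\arctan(b/a)}\bigr),\qquad X^u=(\psi^u)^{-1}(X_t).
\]
The map $\psi^1$ is constant on $\{\pm a\geq4r\}$. So it is a straightening, and we take $X=X^1$.

Since $\psi^0$ and its derivative are bounded, Lemmas \ref{lem:straight} and \ref{lem:toric} apply uniformly on all of $X^0$. Thus $X^0$ is symplectic, and at each of its points the coordinates outside some cone are $o(1)$. Define $(\theta,p)\colon X^0\to T\times N_\RR$ by
\[
\arg x_i=2\pi\langle\theta,v_i\rangle,\qquad p=\pi\sum|x_i|^2v_i .
\]
The radial form restricts to $\langle p,d\theta\rangle$, so this map is a local diffeomorphism. Let $p_i$ be the coefficient of $v_i$ in the expansion of $p$ in its cone. Then
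\begin{equation}\label{eq:pi}
\pi|x_i|^2=p_i+o(1).
\end{equation}
In particular the map is proper, hence a covering. If $p$ lies deep in a maximal cone $\sigma$, then $\theta$ determines $\psi^0(x_i)$ for $i\in\sigma$. These values determine the small coordinates $x_j$, $j\notin\sigma$, and then $p$ determines the remaining $|x_i|$. So the covering has one sheet, and $X^0=T^*T$.

By \eqref{eq:pi}, each coordinate of a point of $\Lambda$ is real or $o(1)$. Therefore $\Lambda\subset X^u$ for all $u$. For the same reason, $\lambda_\zeta$ vanishes on each $\Lambda_s$ whenever $\zeta(a)=a/2$ for $|a|\leq5r$. The Liouville field of $(X^u,\lambda_\zeta)$ is then tangent to these Lagrangians, and it preserves them by \eqref{eq:tangent}.

\emph{Step 2: the core.} Choose such a $\zeta$ with $\zeta'\leq\frac12$, $a\zeta(a)\geq0$, and $\zeta(a)=0$ for $|a|\geq\varepsilon/2$. Linear interpolation from $\lambda_0$ to $\lambda_\zeta$ is a deformation of the diagram of sectors defining $\E$. We claim that the core of $(X|_{O_0},\lambda_\zeta)$ is the part of $\Lambda$ over $O_0$. This part is compact and invariant, so it lies in the core.

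Conversely, consider a forward trajectory that stays in $|b|\leq1$. The Liouville field is $V_\zeta+o(1)$. Where $|a_i|\geq4r$, its $i$th component is exactly that of $V_\zeta$, since $X$ is a product there. The first fact forces $b=o(1)$ along the trajectory. If $|a_i|\geq r$ at some time, then $|a_i|$ grows beyond $4r$ and stays there. From then on the second fact forces $b_i=0$.

Let $I$ be the set of these indices and $s$ the vector of their signs. At late times the trajectory lies in $X^0$. Its other coordinates satisfy $|a_j|<r$, so they follow the Liouville flow of the radial form on the slice of $X^0$ at fixed $(x_i)_{i\in I}$. The subtorus of $T$ fixing these $x_i$ acts on the slice, with moment map $p$ modulo $\langle v_i\rangle_{i\in I}$. The flow scales this moment map exponentially, so it must vanish. By \eqref{eq:pi} we have $p_i>0$ for $i\in I$. Hence $p$ lies in the cone $I$, and the trajectory lies in $\Lambda_s$. This proves the claim.

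\emph{Step 3: the stop.} Shrink the box $O_0$ to $[-2\varepsilon,2\varepsilon]^m$, which only removes collars. Make its faces convex by replacing $\zeta$ with an odd function $\bar\zeta$ which agrees with $\zeta$ on $[-2\varepsilon,2\varepsilon]$, is positive for $a>2\varepsilon$, and has $\bar\zeta'\leq\frac12$. Let $\bar X$ be the completion of $(X\cap\{|x|\leq1\},\lambda_{\bar\zeta})$. By (W2) and Step 2,
\[
\E_0\simeq\W(\bar X,\partial_\infty\Lambda).
\]
Likewise, $\E_s$ is the category of the stopped subsector $\{s_ia_i\geq\varepsilon\text{ whenever }s_i\neq0\}$. For $s\neq0$ this subsector has a half-plane factor, so its category vanishes when the stop is removed. By (W5), $\E_s$ is generated by the linking discs which the subsector contains. By \eqref{eq:pi}, it meets only the pieces $\Lambda_{s'}$ with $s'\to s$. It contains the points of these pieces with $|x|=1$ and $p$ near the barycentric ray, so it meets every component of their smooth loci at infinity.

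\emph{Step 4: back to $T^*T$.} Interpolate linearly from $\bar\zeta$ to $a/2$, and then decrease $u$ from $1$ to $0$. This is a family of Liouville domains $X^u\cap\{|x|\leq1\}$, ending with a domain whose completion is $T^*T$. The sets $\Lambda_s\cap\{|x|=1\}$ are fixed and Legendrian throughout. Trivialize the family of boundaries by normal motion within the sphere, which fixes these sets pointwise. Gray's vector field is tangent to any Legendrian common to all contact structures of a family. By the argument for \eqref{eq:tangent}, it preserves the stop and its pieces. Hence $(\bar X,\partial_\infty\Lambda)$ and $(T^*T,\partial_\infty\Lambda)$ are isomorphic, compatibly with linking discs.
\end{proof}

\subsection{The square root stack}

Let $\cZ$ be the toric stack obtained from $Z$ by taking a square root $\D_i$ of every $D_i$. For $\theta\in M_\RR$ put
\[
L_\theta=\mathcal O_\cZ\Bigl(\sum_i\lfloor-2\langle\theta,v_i\rangle\rfloor\,\D_i\Bigr).
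\]
We recall toric mirror symmetry in the form in which we need it.

\begin{thm}[\cite{GPS3,Ku20}]\label{thm:ccc}
There are equivalences
\[
\W(T^*T,\partial_\infty\Lambda)\simeq\operatorname{Sh}_{-\Lambda}(T)^c\simeq\Coh(\cZ).
\]
The first takes linking discs and generic cotangent fibers to objects corepresenting microstalks and stalks, respectively. Under the second, the stalk at $\theta$ is corepresented by $L_\theta$, and generization maps correspond to the natural inclusions of these line bundles.
\end{thm}

The first equivalence is \cite[Thm.~1.1, Rem.~1.2]{GPS3}. The second is \cite[Thm.~1.2]{Ku20}, normalized by a shift and a twist by the canonical bundle. For the description of stalks see also \cite{Zh19,FH23}. It can be read off on affine charts, where the correspondence sends line bundles to pushforwards of constant sheaves on translates of the open dual cone.

For a cone $I$, the stratum $\D_I=\bigcap_{i\in I}\D_i$ is a $\mu_2^I$-gerbe over the square root stack $\cZ_I$ of the toric variety $D_I$. For a sign vector $s$ with support $I$, let $\F_s\subset\Coh(\D_I)$ be the summand on which $\mu_2^I$ acts by the character $s$. All positive exterior powers of the conormal bundle of $\D_I$ are sums of nontrivial characters. So pushforward embeds $\F_s$ as a full subcategory of $\Coh(\cZ)$. If the support of $s$ is not a cone, put $\F_s=0$.

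\begin{prop}\label{prop:cube}
Theorem \ref{thm:ccc} identifies the Fukaya cosheaf $\E$ with $\F$. Moreover, $\A_*(\F)$ is equivalent to the cube $\Coh(D_*)$ of pushforward functors.
\end{prop}

\begin{proof}
By Propositions \ref{prop:spherical} and \ref{prop:skeleton}, both cosheaves are diagrams of full subcategories of $\Coh(\cZ)$. It suffices to compare their objects.

Consider a generic point $(\theta,p)$ of a piece $\Lambda_{s'}$ with cone $\tau$. Near $\theta$, the sheaves in question are constructible for the normal crossings walls $2\langle-,v_i\rangle\in\mathbb Z$, $i\in\tau$. Up to shift, the microstalk is the total fiber of the cube of generization maps obtained by slightly increasing some of the $\langle\theta,v_i\rangle$. It is therefore corepresented by the total cofiber of the cube $J\mapsto L_\theta(-\sum_{i\in J}\D_i)$, $J\subset\tau$. This is the Koszul resolution of $L_\theta|_{\D_\tau}$, on which $\mu_2^\tau$ acts by $s'$.

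So $\E_s$ is generated by the sheaves $L_\theta|_{\D_\tau}$ with $s'\to s$ and $\theta\in T_{s'}$ generic, and these lie in $\F_s$. Let $I$ be the support of $s$, and choose $\theta_0\in\frac12M$ representing a point of $T_s$. Pullback followed by tensoring with $L_{\theta_0}$ is an equivalence $\Coh(\cZ_I)\simeq\F_s$. Since $L_{\theta_0+\theta}=L_{\theta_0}\otimes L_\theta$, it identifies our generators with the objects corresponding to all linking discs and generic cotangent fibers for the stack $\cZ_I$. These generate, by (W5) and Theorem \ref{thm:ccc}. Hence $\E_s=\F_s$.

Write $\F_I^+\subset\Coh(\D_I)$ for the summand with trivial character. These summands form a subcube of $\Coh(\D_*)$. Pushforward along the coarse moduli maps $\pi\colon\D_I\to D_I$ gives a morphism of cubes
\[
\pi_*\colon\F_I^+\longrightarrow\Coh(D_I).
\]
By definition, $\A_I(\F)$ is the quotient of $\F_I^+$ by the sheaves pushed forward from $\D_{I\cup\{j\}}$, $j\notin I$, on which the $j$th factor $\mu_2$ acts by the sign character. These sheaves are annihilated by $\pi_*$.

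Conversely, $\pi^*$ is a fully faithful left adjoint of $\pi_*$. For a single square root, the cone of the counit $\pi^*\pi_*\to\mathrm{id}$ is pushed forward from the odd summand on the root divisor. This is the standard semiorthogonal decomposition of a root stack; see \cite{BD24}. Factoring $\cZ_I\to D_I$ into single square roots, we see that the counit for $\pi$ becomes invertible in $\A_I(\F)$. So $\pi_*$ induces an equivalence of cubes $\A_*(\F)\simeq\Coh(D_*)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:mirror}}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
By Lemma \ref{lem:toric}, Theorem \ref{thm:tot} and Proposition \ref{prop:cube},
\[
\FS_\bullet(X_t)\simeq\tot^\amalg\A_*(\E)\simeq\tot^\amalg\Coh(D_*).
\]
Applying $\Ind$ gives the first statement. If $Z$ is Fano and all $\nu_i=1$, then $X_t$ is $t$ times the affine variety $\{(z^{v_1},\dots,z^{v_m})\}$. The second statement then follows from \S\ref{sub:FS}.
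\end{proof}

\begin{cor}\label{cor:final}
Let $Z$ be a smooth projective toric variety of dimension $n$.
\begin{enumerate}
\item The complex $\Ind\FS_\bullet(X_t)$ is spherical and carries a left $n$-Calabi--Yau structure.
\item Up to equivalence, the categorical intersection complex of the toric boundary depends neither on the ordering of the divisors nor on the direction of the $2$-cells.
\end{enumerate}
\end{cor}

\begin{proof}
The toric boundary is an anticanonical normal crossings divisor. By \cite[\S 7.1]{CDW}, its intersection complex has the properties listed in (1), and Theorem \ref{thm:mirror} transports them. For (2), reordering the divisors amounts to replacing the Vandermonde basis by another basis which is generic for $\cL_0$. By Lemma \ref{lem:tower}, this does not change $\FS_\bullet(X_t)$. The direction of the $2$-cells is covered by Remark \ref{rem:op}.
\end{proof}

\end{document}
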